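\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\en}{\mathsf{e}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ex}{Ex}

\begin{document}
\parindent 0pc
\parskip 6pt

\title[Rigidity of domain walls]{Rigidity of Gross--Pitaevskii domain walls with one limit only, or without a sign condition}
\author{Claude}
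\date{Autonomous unpublished manuscript}

\begin{abstract}
Farina, Sciunzi and Soave proved Gibbons' conjecture for non-negative solutions of a competing Gross--Pitaevskii system with coupling $\Lambda>1$. We prove a half-space theorem in every dimension, which makes one of their two uniform limits superfluous, and the analogue of Savin's theorem in dimension $N\le 8$. We also show that, without the sign condition, Gibbons' conjecture for this system holds if and only if $\Lambda\ge3$.
\end{abstract}

\maketitle

\section{Introduction}

We study the symmetry of entire solutions $w=(u,v)$ of
\begin{equation}\tag{$P$}\label{P}
\begin{cases}
-\Delta u=u-u^3-\Lambda uv^2&\text{in }\R^N\\
-\Delta v=v-v^3-\Lambda u^2v&\text{in }\R^N,
\end{cases}\qquad \Lambda>1.
\end{equation}
The system describes the interface between two immiscible Bose--Einstein condensates \cite{AS,ABCP}. It can be written as $\Delta w=DW(w)$, where
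\[
W(u,v)=\tfrac14(u^2+v^2-1)^2+\tfrac{\Lambda-1}{2}u^2v^2
\]
vanishes at $w_+=(1,0)$, at $w_-=(0,1)$, and at their opposites. A solution means a distributional solution in $L^3_{loc}$, and no sign is imposed unless we say so. We call $w$ positive, or non-negative, if both components are.

For $N=1$ there is a positive solution $\Phi=(U,V)$, the \emph{domain wall}, which joins $w_-$ to $w_+$ with least energy and has $U'>0>V'$ \cite{ABCP}. Write $x=(x',x_N)$. Farina, Sciunzi and Soave \cite[Theorem 1.1 and Corollary 1.2]{FSS} proved that in any dimension a \emph{non-negative} solution with
\begin{equation}\tag{$h_\infty$}\label{h}
w(x',x_N)\to w_\pm\quad\text{as }x_N\to\pm\infty,\quad\text{uniformly in }x',
\end{equation}
is a translate of $\Phi(x_N)$. The uniqueness of the profile rests on \cite{AS}. We normalize $U(0)=V(0)$, so that $U(-t)=V(t)$.

When $\Lambda=3$, the functions $u\pm v$ solve the Allen--Cahn equation. In that case \cite[Theorems 1.8 and 1.9]{FSS} use the scalar theory to remove the sign condition, and also to replace \eqref{h} by monotonicity and pointwise limits if $N\le8$. The extension of these results to other values of $\Lambda$ is posed there as an open problem. Since then, Gibbons-type theorems have been proved for further non-cooperative systems \cite{AFN,Le}. The De Giorgi-type results we know of for systems of this kind that do not decouple are limited to $N\le3$ \cite{FG,WZ}.

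We ask which hypotheses of the theorem of \cite{FSS} are needed. Our first result shows that either limit in \eqref{h} can be dropped, and that the other can be weakened.

\begin{theorem}\label{T1}
Let $N\ge1$ and $\Lambda>1$, and let $w$ be a non-constant, non-negative solution of \eqref{P} with $u\ne v$ in some open half-space. Then $w(x)=\Phi(\nu\cdot x+s)$, where $s\in\R$ and $\nu$ is a unit normal to the boundary of the half-space.
\end{theorem}

Up to dimension $8$, monotonicity of one component can take the place of all uniformity.

\begin{theorem}\label{T2}
Let $\Lambda>1$ and let $w$ be a positive solution of \eqref{P} with $\pa_Nu>0$ in $\R^N$.
\begin{itemize}
\item[($i$)] We have $\pa_Nv<0$ in $\R^N$.
\item[($ii$)] Suppose that $N\le8$ and that, for every $x'$, $u(x',x_N)$ tends to $1$ as $x_N\to+\infty$ and to $0$ as $x_N\to-\infty$. Then $w(x)=\Phi(\nu\cdot x+s)$ for some unit vector $\nu$ and some $s\in\R$.
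\end{itemize}
\end{theorem}

Both proofs use Theorem \ref{Tmin} below, a rigidity theorem for minimizers of general vector-valued two-well energies.

We turn to the sign condition, whose role depends on $\Lambda$. Put $\tau(t)=\tanh(t/\sqrt2)$.

\begin{theorem}\label{T3}
Let $N\ge1$ and $\Lambda>3$, and let $w$ be a solution of \eqref{P} with $|u|\ne|v|$ outside a slab $\{|x_N|\le M\}$. Then, up to translating, exchanging $u$ and $v$, and changing their signs, $w$ is one of
\[
(1,0),\qquad \Phi(x_N),\qquad(\tau(x_N),0).
\]
In particular, every solution satisfying \eqref{h} is a translate of $\Phi(x_N)$.
\end{theorem}

\begin{theorem}\label{T4}
Let $1<\Lambda<3$. For $N=1$ there is a solution of \eqref{P} and \eqref{h} whose components both change sign. For every $N\ge2$ there are solutions of \eqref{P} and \eqref{h} which are periodic in $x_1$ and are not $1$-dimensional.
\end{theorem}

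Together with \cite[Theorem 1.8]{FSS} for $\Lambda=3$, this gives the exact range.

\begin{cor}
Let $N\ge2$ and $\Lambda>1$. All solutions of \eqref{P} satisfying \eqref{h} are $1$-dimensional if and only if $\Lambda\ge3$.
\end{cor}

\begin{remark}
1) For $\Lambda=3$, Theorem \ref{T1} is equivalent to the half-space theorem for the Allen--Cahn equation. This was proved in \cite{HLSWW} for $N\le3$, and recently in all dimensions by Lee \cite{Lee}, who also uses moving planes. The scalar slab theorem is due to Farina \cite{Fa}. For $\Lambda=3$, Theorem \ref{T2}($ii$) is Savin's theorem \cite{Sa}, and it fails for $N\ge9$ \cite{DKW}.

2) In the scalar case, the removal of the limits from Savin's theorem has been announced in \cite{OAI}. For $\Lambda\ne3$ we do not remove them, and we do not construct counterexamples for $N\ge9$. We also leave open whether the slab in Theorem \ref{T3} can be replaced by a half-space.
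\end{remark}

Some further references help to place the proofs. Savin's argument uses scalar comparison, and Wang's \cite{Wa} uses Modica's inequality, which fails for general systems \cite{Sm}. We follow instead De Giorgi's excess decay for minimal boundaries \cite{Gi}. We combine it with the quadratic stability of a non-degenerate connection, a tool familiar from the planar theory \cite{Sc,Fu}. Lemma \ref{thick} starts from the weak monotonicity formula for systems, as do the Liouville theorems in \cite{So}. Theorems \ref{T3} and \ref{T4} exploit the hidden convexity of Brezis and Oswald \cite{BO} in the variables $u\pm v$. Counterexamples to Gibbons' conjecture for other systems were built in \cite{ABG} from two distinct minimal connections. Ours bifurcate from a connection which is not minimal.

\textbf{Structure of the paper.} Section \ref{S2} collects bounds and properties of the wall. Section \ref{S3} shows that a solution as in Theorem \ref{T1} is monotone and has pointwise limits $w_\pm$, and proves Theorem \ref{T2}($i$). Section \ref{S4} treats minimizers and completes the proofs of Theorems \ref{T1} and \ref{T2}. Theorems \ref{T3} and \ref{T4} are proved in Sections \ref{S5} and \ref{S6}, which depend only on Section \ref{S2}.

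\section{Universal bounds and the domain wall}\label{S2}

We set $n=N-1$, $\mu=\sqrt{\Lambda-1}$, $\Sigma_\lambda=\{x_N>\lambda\}$ and $\en(w)=\frac12|\nabla w|^2+W(w)$. The symbols $B'_R$, $\nabla'$, $\Delta'$ refer to $x'\in\R^n$, and a \emph{horizontal} translation is one in $x'$. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and product of $L^2(\R)$, taken in the variable $x_N$. For a curve $z$ we put $\cE(z)=\int_\R\en(z)$, and $\Phi_s=\Phi(\cdot+s)$.

By \cite[Theorem 1.3]{FSS}, every solution is smooth and satisfies $u^2+v^2\le1$. Hence all derivatives are bounded, and the set of solutions is compact in $C^2_{loc}$. We pass to subsequences without comment. We often use the following maximum principle: if $z$ is bounded and continuous in the whole space and $\Delta z\ge cz$ weakly in $\{z>0\}$, with $c>0$, then $z\le0$. A bounded drift term is allowed.

The functions $p=u+v$ and $q=u-v$ solve
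\begin{equation}\label{pq}
\Delta p=p(ap^2-bq^2-1),\quad \Delta q=q(aq^2-bp^2-1),\qquad b=\tfrac{\Lambda-3}4>-\tfrac12,\quad a=1+b.
\end{equation}
Note that $|b|<a$. Where $p>0$, the ratio $r=q/p$ satisfies
\begin{equation}\label{ratio}
\dv(p^2\nabla r)=(a+b)p^4\,r(r^2-1).
\end{equation}

The first lemma is a standard application of the sweeping method, see \cite{BCN}.

\begin{lem}\label{KPP}
Let $\alpha,\beta>0$, and let $m>0$ be continuous with $-\Delta m\ge\alpha m-\beta m^3$ weakly in $\Sigma_0$. Then $m\ge\sqrt{\alpha/\beta}\,\tau(\sqrt\alpha\,x_N)$ in $\Sigma_0$.
\end{lem}

\begin{proof}
By scaling, $\alpha=\beta=1$. For a large ball $B\Subset\Sigma_0$, let $z_B$ be the positive solution of $-\Delta z=z-z^3$ in $B$ which vanishes on $\pa B$. Sweeping with the strict subsolutions $tz_B$, $0<t<1$, gives $z_B\le m$, $z_B\le\tau(x_N)$, and $z_B\le z_{\tilde B}$ if $B\Subset\tilde B$. Thus $\sup_Bz_B$ is a bounded positive solution which depends only on $x_N$ and vanishes at $x_N=0$. It therefore equals $\tau(x_N)$.
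\end{proof}

In particular, a non-negative solution of \eqref{P} with one component identically zero is constant. Every non-constant, non-negative solution thus has $0<u,v<1$.

\begin{lem}\label{near}
Positive solutions satisfy $|\nabla w|^2\le CW(w)$. Moreover, for each $\eps>0$ there is $\delta>0$ such that, for any positive solution, $|w-w_+|<\eps$ wherever $v<\delta$ or $u>1-\delta$. The symmetric statement holds for $w_-$.
\end{lem}

\begin{proof}
Since $u^2+v^2\le1$, each of the positive functions $z=u,\,v,\,1-u,\,1-v$ has $|\Delta z|\le Cz$. Harnack's inequality gives $|\nabla z|\le Cz$, and the first claim follows.

If $u>1-\delta$, then $v^2<2\delta$. If $w_k$ are positive solutions with $v_k(0)\to0$, then $u_k$ tends to a non-negative solution of the Allen--Cahn equation, that is, to $0$ or $1$. In the first case $v_k/v_k(0)$ would tend to a positive entire solution of $-\Delta z=z$, and there is none.
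\end{proof}

\begin{lem}\label{tails}
The functions $\beta_1=U''/U'$ and $\beta_2=V''/V'$ are bounded, and there is $\kappa>0$ such that $\beta_i(t)\sgn t\le-\kappa$ for large $|t|$.
\end{lem}

\begin{proof}
By symmetry it suffices to consider $t_k\to+\infty$. The functions $V(t_k+t)/V(t_k)$ tend in $C^2_{loc}$ to a positive non-increasing solution of $Y''=\mu^2Y$, that is, to $e^{-\mu t}$. Let $y=1-U$. Then $y''=U(1+U)y-\Lambda UV^2$ and $V^2\le2y$. So $y(t_k+t)/y(t_k)$ tends to a positive non-increasing solution on $\R$ of $Y''=2Y-\gamma e^{-2\mu t}$, for some $\gamma\ge0$. Any such solution has the form $Ae^{-\sqrt2t}+Be^{-2\mu t}$ with $A,B\ge0$. Hence $-Y''(0)/Y'(0)$ lies between $\sqrt2$ and $2\mu$.
\end{proof}

For a solution $\Psi$ on $\R$, let $\cQ_\Psi(\phi)=\int_\R|\phi'|^2+D^2W(\Psi)\phi\cdot\phi$. For the wall, the next lemma is the non-degeneracy proved in \cite{ABCP}.

\begin{lem}\label{nondeg}
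Let $\Psi=\Phi$, or let $\Lambda>3$ and $\Psi=(\tau,0)$. There are $c,C>0$ such that
\begin{equation}\label{gap}
\cQ_\Psi(\phi)\ge c\|\phi\|_{H^1}^2-C\langle\phi,\Psi'\rangle^2\qquad\text{for all }\phi\in H^1(\R).
\end{equation}
\end{lem}

\begin{proof}
The essential spectrum is bounded below by a positive number. So it is enough to show that $\cQ_\Psi\ge0$, with kernel spanned by $\Psi'$. For the wall, integration by parts and Fatou's lemma give
\[
\cQ_\Phi(\xi U',\eta V')\ge\int_\R U'^2\xi'^2+V'^2\eta'^2+2\Lambda UV|U'V'|(\xi-\eta)^2 .
\]
For $(\tau,0)$ the linearized operator is diagonal, with potentials $3\tau^2-1$ and $\Lambda\tau^2-1$. The first has the ground state $\tau'$ with eigenvalue $0$, and the second is larger for $t\neq0$.
\end{proof}

\section{Monotonicity with respect to $x_N$}\label{S3}

The main purpose of this section is the following statement.

\begin{prop}\label{mono}
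Let $w$ be a positive solution with $u>v$ in $\Sigma_0$. Then $\pa_Nu\ge0\ge\pa_Nv$ in $\R^N$. Moreover, $w\to w_+$ uniformly as $x_N\to+\infty$, and $w\to w_-$ pointwise as $x_N\to-\infty$.
\end{prop}

We write $w\succeq\tilde w$ if $\xi:=u-\tilde u\ge0$ and $\eta:=\tilde v-v\ge0$. For two positive solutions,
\begin{equation}\label{coop}
-\Delta\xi+A_{11}\xi=A_{12}\eta,\qquad-\Delta\eta+A_{22}\eta=A_{12}\xi,
\end{equation}
where $A=\int_0^1D^2W(\tilde w+t(w-\tilde w))\,dt$ and $A_{12}>0$. Hence two ordered positive solutions coincide as soon as $\xi$ or $\eta$ vanishes at an interior point, or vanishes together with its normal derivative at a point of a flat boundary. We call this \emph{strong comparison}.

\begin{lem}\label{weak}
There is $\delta>0$ with the following property. Let $w,\tilde w$ be positive solutions and let $\Omega$ be $\R^N$ or a half-space. If $w\succeq\tilde w$ on $\pa\Omega$ and on $\Omega\cap\{v\ge\delta\}\cap\{\tilde u\ge\delta\}$, then $w\succeq\tilde w$ in $\Omega$.
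\end{lem}

\begin{proof}
Consider a point of $\Omega$ where $z=\xi^-+\eta^->0$. If $v<\delta$ there, then $w$ is close to $w_+$ by Lemma \ref{near}. So is $\tilde w$, because $\tilde u>u$ or $\tilde v<v$. Otherwise $\tilde u<\delta$, and in the same way both are close to $w_-$. In either case $A_{ii}-A_{12}\ge c>0$ for $i=1,2$, provided $\delta$ is small. Kato's inequality and \eqref{coop} give $\Delta z\ge cz$, and so $z=0$.
\end{proof}

\begin{lem}\label{touch}
Let $w$ be a positive solution with $w\to w_+$ uniformly as $x_N\to+\infty$. There is $s\in\R$ such that $w\succeq\Phi_s(x_N)$ and a sequence of horizontal translates of $w$ tends to $\Phi_s(x_N)$. In particular, $w$ is not symmetric with respect to any hyperplane $\{x_N=\lambda\}$.
\end{lem}

\begin{proof}
For very negative $s$, the sets $\{v\ge\delta\}$ and $\{U(x_N+s)\ge\delta\}$ are disjoint, so $w\succeq\Phi_s$ by Lemma \ref{weak}. Let $s$ be the largest number with $w\succeq\Phi_s$. By the same lemma, $w\succeq\Phi_{s+1/k}$ fails at a point $x^k$ with $v(x^k)\ge\delta$ and $U(x^k_N+s+1/k)\ge\delta$. The heights $x^k_N$ are thus bounded. The horizontal translates by $(x^k)'$ tend to a positive solution which touches $\Phi_s$, and strong comparison applies.
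\end{proof}

\begin{lem}\label{planes}
Under the assumptions of Proposition \ref{mono}, $w\to w_+$ uniformly as $x_N\to+\infty$, and $\pa_Nu\ge0\ge\pa_Nv$.
\end{lem}

\begin{proof}
Since $p^2\le2$, we have $-\Delta q\ge(1-2b^-)q-aq^3$ in $\Sigma_0$, and $2b^-<1$. By Lemma \ref{KPP}, any limit of translates $w(x^k+\cdot)$ with $x^k_N\to+\infty$ satisfies $u\ge v+c$. For such a limit
\[
\dv\big(u^2\nabla(v/u)\big)=(\Lambda-1)uv(u^2-v^2)\ge c'\,v/u .
\]
Hence $v\equiv0$ and $u\equiv1$, which proves the first claim.

Let $w^\lambda(x)=w(x',2\lambda-x_N)$. For large $\lambda$ we have $v<\delta$ in $\Sigma_\lambda$, so $w\succeq w^\lambda$ in $\Sigma_\lambda$. Suppose that this relation fails for some $\lambda$, and let $\lambda^*$ be the supremum of such values. By Lemma \ref{weak} it fails for some $\lambda_k\to\lambda^*$ at points $x^k\in\Sigma_{\lambda_k}$ with $v(x^k)\ge\delta$. Again the heights are bounded.

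The corresponding horizontal translates tend to a positive solution $\hat w$, which has the uniform limit $w_+$ and satisfies $\hat w\succeq\hat w^{\lambda^*}$ in $\Sigma_{\lambda^*}$. One component of the difference vanishes at an interior point or, if $x^k_N\to\lambda^*$, has zero normal derivative at a boundary point. So $\hat w=\hat w^{\lambda^*}$, contrary to Lemma \ref{touch}. Therefore $w\succeq w^\lambda$ in $\Sigma_\lambda$ for all $\lambda$, and the monotonicity follows.
\end{proof}

It remains to identify the limit as $x_N\to-\infty$. We first measure the distance from the wall by a superharmonic function.

\begin{lem}\label{super}
Let $w\succeq\Phi(x_N)$ be a positive solution. There is a continuous superharmonic function $G\ge0$ on $\R^n$ such that $G(x'_k)\to0$ if and only if $w(x'_k+\cdot,\cdot)\to\Phi(x_N)$ locally uniformly.
\end{lem}

\begin{proof}
Put $\psi_1=U^{-1}(u)$ and $\psi_2=V^{-1}(v)$, so that $\psi_i\ge x_N$. Where $\psi_1\le\psi_2$ we have $v\le V(\psi_1)$, and so $\Delta u\le U''(\psi_1)$. Where $\psi_2\le\psi_1$ we have likewise $\Delta v\ge V''(\psi_2)$. Thus
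\[
\Delta\psi_i+\beta_i(\psi_i)(|\nabla\psi_i|^2-1)\le0\qquad\text{where }\psi_i=\min\{\psi_1,\psi_2\}.
\]
Fix $K\ge\max_i\sup|\beta_i|$. At the same points, $g_i=1-e^{-K(\psi_i-x_N)}$ satisfies $\Delta g_i+2\beta_i(\psi_i)\pa_Ng_i\le0$. Let $g=\min\{g_1,g_2,1-e^{-K}\}$, and note that $x_N\le\psi_i\le x_N+1$ where $g=g_i$. By Lemma \ref{tails} there is $T>0$ such that, whenever a smooth $\varphi$ touches $g$ from below at $x$,
\begin{equation}\label{visc}
\Delta\varphi(x)+\beta\,\pa_N\varphi(x)\le0\quad\text{for some }\beta\in\R,\text{ with }\beta\sgn x_N\le-\kappa\text{ if }|x_N|\ge T.
\end{equation}
Define $\tilde g(x',t)=\min\{g(x',x_N):|x_N|\le T+|t|\}$. We claim that $\Delta\varphi+\kappa|\varphi_t|\le0$ at any point $(x_0',t_0)$ where a smooth $\varphi$ touches $\tilde g$ from below. By evenness assume $t_0\ge0$. Then $\varphi_t\le0$ at this point. There are two cases.

If the minimum is attained at $x_N=\pm(T+t_0)$, then $\varphi(x',\pm x_N-T)$ touches $g$ from below there, and \eqref{visc} gives the claim. If it is attained at an interior height, then $\varphi(x',t_0)$ touches $g$ from below there, so $\Delta'\varphi\le0$. In this case $\varphi(x_0',\cdot)$ also has a local maximum at $t_0$, and the claim follows again.

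Hence $\dv(\sech(\kappa t)\nabla\tilde g)\le0$ in the viscosity sense, and so in the sense of distributions. It follows that
\[
G(x')=\int_\R\tilde g(x',t)\sech(\kappa t)\,dt
\]
is superharmonic. We have $c\,\tilde g(x',1)\le G(x')\le Cg(x',0)$. The second inequality gives the ``if'' part. By the first, if $G(x_k')\to0$, then every limit of the translates touches $\Phi$ and therefore equals $\Phi$.
\end{proof}

Next we show that the interface of a positive solution is not thin at infinity in the sense of potential theory.

\begin{lem}\label{thick}
Let $w$ be a positive solution in $\R^n$, $n\ge3$. There is $\eps>0$ such that any continuous superharmonic $G\ge0$ with $G\ge1$ on $Z=\{W(w)\ge\eps\}$ has $\inf G>0$.
\end{lem}

\begin{proof}
Let $I(y,r)=\int_{B_r(y)}\en(w)$ and $I(r)=I(0,r)$. The Pohozaev identity and Lemma \ref{near} give, for some $\alpha>0$,
\[
r\,\pa_rI(y,r)\ge(n-2)I(y,r)+2\int_{B_r(y)}W(w)\ge(n-2+\alpha)I(y,r).
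\]
So $r^{2-n-\alpha}I(y,r)$ is non-decreasing in $r$. Since $0<I(R)\le CR^n$, there is a sequence of radii $R\to\infty$ with $I(10R)\le10^{n+1}I(R)$. For these radii and all $y$,
\[
\int_{B_{2R}}|x-y|^{2-n}\en(w)\,dx\le C\,I(R)\,(R+|y|)^{2-n}.
\]
This is immediate for $|y|\ge4R$. For $|y|<4R$ it follows from the monotonicity, by summing over dyadic annuli in $B_{6R}(y)$.

Suppose that $\inf G=0$. By the Riesz decomposition, $G(x)=\int|x-y|^{2-n}d\rho(y)$ for a measure $\rho\ge0$. As $G(0)<\infty$, dominated convergence yields
\[
\eps|Z\cap B_{2R}|\le\int_{B_{2R}}G\,\en(w)\le C\,I(R)\int(R+|y|)^{2-n}d\rho(y)=o(I(R)).
\]
On the other hand, the wells are non-degenerate, so for small $\eps$
\[
\Delta\big(W(w)\big)=|DW(w)|^2+\sum_iD^2W(w)\pa_iw\cdot\pa_iw\ge cW(w)-C\one_Z.
\]
Testing with a cut-off function and using Lemma \ref{near}, we get $I(R)\le C|Z\cap B_{2R}|+CR^{-2}I(2R)=o(I(R))$, a contradiction.
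\end{proof}

\begin{proof}[Proof of Proposition \ref{mono}]
Adding dummy variables, we may assume $n\ge3$. By Lemma \ref{planes}, $\underline w(x')=\lim_{x_N\to-\infty}w(x',x_N)$ exists and solves \eqref{P} in $\R^n$, with $\underline v>0$. Either $\underline w\equiv w_-$ or $\underline w$ is positive.

After a vertical translation, Lemma \ref{touch} holds with $s=0$. So the function $G$ of Lemma \ref{super} has $\inf G=0$. If $G(x'_k)\to0$, then for each $t$ we have $w(x_k',t)\succeq\underline w(x'_k)$ and $w(x_k',t)\to\Phi(t)$. Hence $\underline w(x_k')\to w_-$. Thus, for each $\eps>0$, $G$ is bounded away from $0$ on $\{W(\underline w)\ge\eps\}$. By Lemma \ref{thick}, $\underline w$ cannot be positive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}($i$)]
By Lemma \ref{near}, there is $\delta>0$ such that $\Lambda u^2-1\ge c>0$ on $\{v<\delta\}$. Let $k\ge0$ be the least number such that $z=\pa_Nv-kv\le0$ on $\{v\ge\delta\}$. We have
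\[
\Delta z=(3v^2+\Lambda u^2-1)z+2kv^3+2\Lambda uv\,\pa_Nu ,
\]
so $z\le0$ everywhere by the maximum principle. If $k>0$, a limit of translates has $z\le0$, $z(0)=0$ and $\Delta z(0)\ge2k\delta^3$, which is impossible. Hence $k=0$. At a zero of $z=\pa_Nv$ we would again have $\Delta z>0$, so $\pa_Nv<0$.
\end{proof}

\section{$1$-dimensional symmetry}\label{S4}

Until the end of the proof of Theorem \ref{Tmin}, $W\in C^3(\R^m;[0,\infty))$ is any potential with the following properties.
\begin{itemize}
\item[(W1)] $W$ has exactly two zeros $w_\pm$, $D^2W(w_\pm)>0$, and $W(z)\ge c|z|^2$ for large $|z|$.
\item[(W2)] Among curves from $w_-$ to $w_+$, $\cE$ has a minimizer $\Phi$ which is unique up to translations and satisfies \eqref{gap}.
\end{itemize}
The number $\sigma=\cE(\Phi)=\|\Phi'\|^2$ is the distance $d_W(w_-,w_+)$ in the metric $\sqrt{2W(z)}\,|dz|$. A \emph{minimizer} is a bounded map $w:\R^N\to\R^m$ which minimizes $\int\en(w)$ under compactly supported perturbations.

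We use the following known description of a non-constant minimizer at infinity. Every sequence $R_k\to\infty$ has a subsequence along which
\begin{equation}\label{blow}
\begin{gathered}
w(R_k\,\cdot)\to w_+\one_E+w_-\one_{E^c}\quad\text{in }L^1_{loc}\text{ and locally uniformly off }\pa E,\\
R_k\,\en(w)(R_ky)\,dy\rightharpoonup\sigma|D\one_E|,
\end{gathered}
\end{equation}
where $E$ locally minimizes perimeter and $0\in\pa E$. We call $E$ a \emph{blow-down}. The convergence in $L^1_{loc}$, the convergence of energy and the minimality of $E$ follow from the $\Gamma$-convergence theorem \cite{FT,Ba}, by the usual gluing in a layer of width $1/R_k$. The uniform convergence and $0\in\pa E$ follow from the density estimate \cite{AF}: for small $\delta$, if $|w(x)-w_\pm|\ge\delta$, then $|B_R(x)\cap\{|w-w_\pm|>\delta/2\}|\ge c_\delta R^N$ for $R\ge1$.

\begin{theorem}\label{Tmin}
Assume {\rm(W1)}, {\rm(W2)} and $N\ge2$. Let $w$ be a non-constant minimizer all of whose blow-downs are half-spaces, as is always the case if $N\le7$. Then $w(x)=\Phi(\nu\cdot x+s)$ for some unit vector $\nu$ and some $s\in\R$.
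\end{theorem}

Let $S(z)=\min\{\sigma,d_W(w_-,z)\}$. Then $S(w_-)=0$, $S(w_+)=\sigma$, and $|\pa_\nu S(w)|\le\sqrt{2W(w)}\,|\pa_\nu w|$ a.e. For $z\in\Phi+H^1(\R)$ we define the position
\[
f[z]=\frac1\sigma\int_\R\big(S(z)-S(\Phi)\big)\,dt,\qquad\text{so that } f[\Phi_s]=s.
\]

\begin{lem}\label{stab}
There is $\delta_0>0$ such that $\cE(z)\le\sigma+\delta_0$ implies $\|z-\Phi_{f[z]}\|_{H^1}^2\le C(\cE(z)-\sigma)$.
\end{lem}

\begin{proof}
Let $\cE(z_k)\to\sigma$, and translate so that $S(z_k(0))=\sigma/2$. Then $z_k\to z$ locally uniformly, $\cE(z)\le\sigma$, and $z$ tends to a well at each end. The total variation of $S(z_k)$ is at most $\sigma+o(1)$, so $S(z)$ is non-decreasing. Thus $z$ joins $w_-$ to $w_+$ and is a translate of $\Phi$. No energy is lost in the limit, so $z_k'\to z'$ in $L^2$ and the tails of $z_k$ have uniformly small energy. By (W1), $z_k-z\to0$ in $H^1$.

For small $\delta_0$ we can therefore write any $z$ as in the statement as $z=\Phi_s+\phi$, with $\phi$ small in $H^1$ and $\phi\perp\Phi_s'$. Taylor's formula and \eqref{gap} give $\|\phi\|^2_{H^1}\le C(\cE(z)-\sigma)$. Finally, $|S(z)-S(\Phi_s)|\le C(\dist(\Phi_s,\{w_\pm\})+|\phi|)|\phi|$, so $|f[z]-s|\le C\|\phi\|$.
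\end{proof}

For a unit vector $\nu$ put
\begin{equation}\label{X}
X_\nu(w)=\en(w)-\pa_\nu S(w)\ge\tfrac12\big(|\nabla w|^2-|\pa_\nu w|^2\big),\qquad \Ex(R)=\min_{|\nu|=1}R^{-n}\int_{B_R}X_\nu(w).
\end{equation}
If a blow-down is $\{y\cdot\nu_0>0\}$, then by \eqref{blow} $R_k^{-n}\int_{B_{R_k}}X_\nu\to\sigma|B_1'|(1-\nu\cdot\nu_0)$, uniformly in $\nu$. So under the assumptions of Theorem \ref{Tmin} we have $\Ex(R)\to0$, and the optimal directions tend to $\nu_0$ along the subsequence.

\begin{lem}\label{decay}
Under the assumptions of Theorem \ref{Tmin}, there is $\theta\in(0,\frac14)$ such that $\Ex(\theta R)\le\frac12\Ex(R)+R^{-N}$ for all large $R$.
\end{lem}

\begin{proof}
The number $\theta$ depends only on $n$ and is fixed in Step 4. Suppose that the inequality fails along $R=R_k\to\infty$. Then $\eps^2:=\Ex(R)$ tends to $0$, and $\eps^2\ge\theta^n\Ex(\theta R)\ge\theta^nR^{-N}$. Errors of size $O(e^{-cR})$ are therefore $o(\eps^2R^n)$.

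\emph{Step 1. Slicing.} Rotate so that the optimal direction is $e_N$. We have $\Delta|w-w_\pm|^2\ge c|w-w_\pm|^2$ where $w$ is close to $w_\pm$. Together with \eqref{blow}, this gives $h=o(R)$, $h\ge1$, such that
\begin{equation}\label{exp}
|w-w_\pm|+|\nabla w|\le Ce^{-c(|x_N|-h)}\quad\text{in }B_R\cap\{\pm x_N\ge h\}.
\end{equation}
Define $\bar w$ on $B'_{R/2}\times\R$ as $w$ for $|x_N|\le R/2$, as $w_\pm$ for $\pm x_N\ge R/2+1$, and by interpolation in between. On $B'_{R/2}$ set
\[
f(x')=f[\bar w(x',\cdot)],\qquad D(x')=\int_\R X_{e_N}(\bar w)\,dx_N=\big(\cE(\bar w(x',\cdot))-\sigma\big)+\tfrac12\|\nabla'\bar w\|^2.
\]
Both terms of $D$ are non-negative. Moreover $|f|\le Ch$ and $\int D\le2\eps^2R^n$.

The numbers $A=\|\pa_N\bar w\|$ and $B=\|\sqrt{2W(\bar w)}\|$ satisfy $AB\ge\sigma$ and $A^2+B^2\le2\sigma+2D$. Hence $(A-B)^2\le2D$ and $B\le\sqrt\sigma+C\sqrt D$. Since $\sigma|\nabla f|\le B\|\nabla'\bar w\|$, we obtain
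\begin{equation}\label{slope}
\sqrt{\sigma/2}\;|\nabla f|\le\sqrt D+CD.
\end{equation}

\emph{Step 2. Lipschitz approximation.} Let $\mathcal B\subset B'_{R/2}$ be the set where the maximal function of $D\one_{B'_{R/2}}$ exceeds $\delta_0$. Then $|\mathcal B|\le C\eps^2R^n$. Outside $\mathcal B$ we have $D\le\delta_0$, and $f$ is $C$-Lipschitz there by \eqref{slope}. Extend this restriction to a $C$-Lipschitz function $\hat f$ with $|\hat f|\le Ch$. By \eqref{slope}, Lemma \ref{stab} and \eqref{exp},
\begin{equation}\label{lip}
\int_{B'_{R/2}}\big(|\nabla\hat f|^2+|\nabla f-\nabla\hat f|\big)\le C\eps^2R^n,\qquad\|\bar w(x',\cdot)-\Phi_{\hat f(x')}\|_{H^1}^2\le C(D+h\one_{\mathcal B}).
\end{equation}
Let $c_k$ be the mean of $\hat f$. On $B'_{1/2}$ put
\[
F_k(y)=\frac{\hat f(Ry)-c_k}{\eps R},\qquad \mathfrak m_k=\eps^{-2}D(Ry)\,dy.
\]
We may assume that $F_k\to F$ weakly in $H^1$ and strongly in $L^2$, and that $\mathfrak m_k\rightharpoonup\mathfrak m$ and $|\nabla F_k|^2dy\rightharpoonup\mathfrak n$ as measures. After rescaling, the set $\mathcal B\cup\{D>\eps\}$ has measure $O(\eps)$. On its complement, \eqref{slope} gives $\frac\sigma2|\nabla F_k|^2dy\le(1+o(1))\mathfrak m_k$. By lower semicontinuity,
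\begin{equation}\label{lower}
\tfrac\sigma2|\nabla F|^2dy\le\mathfrak m,\qquad\mathfrak m(B'_{1/2})\le2.
\end{equation}

\emph{Step 3. $F$ is harmonic and $\mathfrak m=\frac\sigma2|\nabla F|^2dy$.} Fix $r<r_1<r_2<\frac12$ with $\mathfrak n(\pa B_r')=0$. Fix also a smooth function $\Xi$ on $\R^n$, and a cut-off $\chi\in C_c^\infty(B'_{r_1};[0,1])$ equal to $1$ on $B'_r$. Define
\[
g(Ry)=c_k+\eps R\big(\chi\Xi+(1-\chi)F_k\big)(y).
\]
Then $g=o(R)$, $\nabla g$ is bounded, and $g=\hat f$ outside $B'_{r_1R}$. By averaging, there is an annulus $\mathcal A=B'_\rho\setminus B'_{\rho-1}\subset B'_{r_2R}\setminus B'_{r_1R}$ with
\[
\int_{\mathcal A}\big(D+|\nabla\hat f|^2+\one_{\mathcal B}\big)\le C\eps^2R^{n-1}.
\]
Let $\tilde w=\Phi(x_N+g(x'))$ over $B'_{\rho-1}$. Over $\mathcal A$, interpolate linearly in $|x'|$ between this map and $\bar w$.

The quantity $\int\en(\tilde w)\,dx_N-\sigma$ equals $\frac\sigma2|\nabla g|^2$ in $B'_{\rho-1}$. In $\mathcal A$ it is at most $C(D+|\nabla\hat f|^2+h\one_{\mathcal B})$. This follows from \eqref{lip}, because $\cE(\Phi_s+\phi)\le\sigma+C\|\phi\|^2_{H^1}$ for uniformly bounded $\phi$. The annulus thus contributes at most $Ch\eps^2R^{n-1}=o(\eps^2R^n)$.

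We can join $\tilde w$ to $w$ in $\{R/4\le|x_N|\le R/4+1\}$ at a cost $O(e^{-cR})$. The minimality of $w$ then gives
\[
\int_{B'_\rho}D\le\frac\sigma2\int_{B'_\rho}|\nabla g|^2+o(\eps^2R^n).
\]
In the limit, with $C$ depending only on $\sigma$,
\[
\mathfrak m(B_r')\le\frac\sigma2\int_{B'_r}|\nabla\Xi|^2+C\int_{B'_{r_2}\setminus B'_r}\big(|\nabla\Xi|^2+|\nabla\chi|^2|\Xi-F|^2\big)+C\,\mathfrak n\big(\overline{B'_{r_2}}\setminus B'_r\big).
\]
Given $\varphi\in C_c^\infty(B'_r)$, let $\Xi\to F+\varphi$ in $H^1$, and then let $r_2\downarrow r$. We find $\mathfrak m(B'_r)\le\frac\sigma2\int_{B'_r}|\nabla(F+\varphi)|^2$. With \eqref{lower}, this proves both assertions.

\emph{Step 4. Tilting.} Let $\xi=\nabla F(0)$ and $\nu=(\eps\xi,1)/\sqrt{1+\eps^2|\xi|^2}$. We have
\[
\int_\R X_\nu(\bar w)\,dx_N=D+\sigma(1-\nu_N)-\sigma\nu'\cdot\nabla f.
\]
Integrate over $B'_{\theta R}$, and use $X_\nu\ge0$, Step 3 and \eqref{lip}. Since $F$ is harmonic and satisfies \eqref{lower},
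\[
\limsup_k\frac{\Ex(\theta R)}{\eps^2}\le\frac{\sigma}{2\theta^n}\int_{B'_\theta}|\nabla F-\xi|^2\le C_n\theta^2 .
\]
Choosing $\theta$ with $C_n\theta^2<\frac12$ gives a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tmin}]
Apply Lemma \ref{decay} at the radii $\theta^{-j}R$, $j\ge1$. Since $\Ex\to0$ at infinity, we get $\Ex(R)\le2R^{-N}$ for large $R$. That is, $\min_\nu\int_{B_R}X_\nu\le2/R$. So $X_\nu\equiv0$ for some $\nu$. By \eqref{X}, $w(x)=z(\nu\cdot x)$ and $0<\cE(z)=\int S(z)'\le\sigma$. Hence $z$ joins $w_-$ to $w_+$, and it is a translate of $\Phi$.
\end{proof}

We return to \eqref{P}. The passage from monotonicity to minimality below is classical for one equation, see \cite{AAC,Sa}.

\begin{proof}[Proof of Theorems \ref{T1} and \ref{T2}($ii$)]
We may assume $N\ge2$. In Theorem \ref{T1} we may also assume that $u>v$ in $\Sigma_0$, after a rigid motion and possibly an exchange of $u$ and $v$. In both theorems, $\pa_Nu\ge0\ge\pa_Nv$ and $w\to w_\pm$ pointwise. This follows from Proposition \ref{mono} in the first case, and from Theorem \ref{T2}($i$) and Lemma \ref{near} in the second. By strong comparison the monotonicity is strict.

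Given a ball $B$, let $\tilde w$ minimize the energy in $B$ with boundary values $w$. Replacing each component $z$ by $\min\{|z|,1\}$ does not increase the energy, so we may take $\tilde w$ with values in $[0,1]^2$. By the maximum principle, $0<\tilde u,\tilde v<1$ on $\overline B$. Hence $w(\cdot+se_N)\succeq\tilde w\succeq w(\cdot-se_N)$ on $\overline B$ for large $s$. By strong comparison, $s$ can be decreased to $0$. Thus $w=\tilde w$, and $w$ is a minimizer.

It is then also a minimizer for the potential $W+(u^-)^4+(v^-)^4$, which satisfies (W1). The minimal connections for this potential are non-negative, so they are the translates of $\Phi$. Together with Lemma \ref{nondeg}, this gives (W2).

In Theorem \ref{T1}, each blow-down $E$ contains $\Sigma_0$. In Theorem \ref{T2}, $\one_E$ is monotone in $x_N$ and $N\le8$. In either situation a non-trivial perimeter minimizer is a half-space, by the half-space theorem and by De Giorgi's argument for the Bernstein problem respectively \cite[Chapters 15--17]{Gi}. Theorem \ref{Tmin} gives $w=\Phi(\nu\cdot x+s)$. In Theorem \ref{T1} the hyperplane $\{u=v\}$ avoids $\Sigma_0$, so $\nu=e_N$.
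\end{proof}

\section{The case $\Lambda>3$}\label{S5}

In this section $b>0$, and $w$ is as in Theorem \ref{T3}. We may assume $N\ge2$. For sign-changing solutions, the order of Section \ref{S3} has no comparison principle. We use the following one.

\begin{lem}\label{picone}
Let $(p,q)$ and $(\tilde p,\tilde q)$ solve \eqref{pq} in $\R^N$, with $p,q\ge c>0$ in $\Sigma_\lambda$. If $|\tilde p|\le p$ and $|\tilde q|\le q$ on $\pa\Sigma_\lambda$, then the same holds in $\Sigma_\lambda$.
\end{lem}

\begin{proof}
Let $\alpha=(\tilde p^2-p^2)^+$, $\beta=(\tilde q^2-q^2)^+$ and $\eta=e^{-c|x|/2}$. In $\Sigma_\lambda$, test the equations of $\tilde p$ and $p$ with $\alpha\eta^2/\tilde p$ and $\alpha\eta^2/p$, and subtract. With $Y=\nabla\tilde p/\tilde p-\nabla p/p$, we get
\[
\int_{\Sigma_\lambda\cap\{\alpha>0\}}(p^2+\tilde p^2)|Y|^2\eta^2+2\alpha\eta\,Y\cdot\nabla\eta+(a\alpha^2-b\alpha\beta)\eta^2\le0.
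\]
By Young's inequality, $\int(a\alpha^2-b\alpha\beta)\eta^2\le\frac14\int\alpha^2\eta^2$. Add the same inequality for $q$. Since $a(\alpha^2+\beta^2)-2b\alpha\beta\ge\alpha^2+\beta^2$, we conclude that $\alpha=\beta=0$.
\end{proof}

By \eqref{pq} and Kato's inequality, $\max\{|p|,|q|\}$ is a subsolution of the Allen--Cahn equation, so $|p|,|q|\le1$. Similarly, $\min\{|p|,|q|\}$ is a supersolution where it is positive. If $pq$ never vanishes, Lemma \ref{KPP} gives $|p|=|q|=1$, and the theorem holds.

Otherwise, let $h_-$ and $h_+$ be the infimum and the supremum of $x_N$ on $\{pq=0\}$. Translating and changing the signs of $p$ and $q$, we assume that $h_+=0$ and that $p,q>0$ in $\Sigma_0$. Let $\epsilon_1,\epsilon_2$ be the signs of $p,q$ in $\{x_N<h_-\}$. By Lemma \ref{KPP},
\begin{equation}\label{tanh}
\tau(x_N)\le p,q\le1\ \text{ for }x_N>0,\qquad \tau(h_--x_N)\le\epsilon_1p,\ \epsilon_2q\le1\ \text{ for }x_N<h_-.
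\end{equation}
Thus $w$ and its derivatives converge exponentially as $x_N\to\pm\infty$, uniformly in $x'$.

Apply Lemma \ref{picone} to $(p,q)$ and its reflection in $\{x_N=\lambda\}$, for $\lambda>0$. This gives $\pa_Np\ge0$ in $\Sigma_0$. From now on a tilde denotes reflection in $\{x_N=0\}$. Letting $\lambda\downarrow0$, we also get
\begin{equation}\label{refl}
|\tilde p|\le p,\qquad|\tilde q|\le q\qquad\text{in }\Sigma_0 .
\end{equation}
Limits of horizontal translates of $w$ inherit \eqref{tanh} and \eqref{refl}. By the definition of $h_+$, at least one such limit has a zero of $pq$ on $\{x_N=0\}$.

\begin{lem}\label{top}
After possibly exchanging $p$ and $q$, we have $\epsilon_2=-1$. Put $\Psi=\Phi$ if $\epsilon_1=1$, and $\Psi=(\tau,0)$ if $\epsilon_1=-1$. Then every limit of horizontal translates of $w$ for which $pq$ has a zero on $\{x_N=0\}$ equals $\Psi(x_N)$.
\end{lem}

\begin{proof}
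Consider such a limit, and say that $q$ vanishes at a point of $\{x_N=0\}$. The function $z=q+\tilde q\ge0$ vanishes there together with $\pa_Nz$. In $\Sigma_0$ it satisfies
\[
\Delta z=c(x)z-bq(p^2-\tilde p^2)\le c(x)z,
\]
with $c(x)$ bounded. By Hopf's lemma $z\equiv0$, and then $\tilde p^2\equiv p^2$. Hence $\epsilon_2=-1$ and $\tilde p=\epsilon_1p$. In the same way, a zero of $p$ forces $\epsilon_1=-1$ and $\tilde q=\epsilon_2q$. So one labelling of $p$ and $q$ serves for all such limits.

If $\epsilon_1=-1$, then $p=q=0$ on $\{x_N=0\}$. Lemma \ref{picone} gives $p,q\le\tau(x_N+\delta)$ in $\Sigma_0$ for all $\delta>0$. With \eqref{tanh}, this yields $p=q=\tau(x_N)$.

If $\epsilon_1=1$, then $p\ge\tau(|x_N|)$, and $\inf p>0$ by Harnack's inequality. The maximum principle applied to \eqref{ratio} gives $|q|\le p$. So the limit is non-negative and satisfies \eqref{h}. By \cite{FSS} it equals $\Phi(x_N)$.
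\end{proof}

We next show that $w(x',\cdot)$ is close to $\Psi$ for most $x'$. Define
\[
\zeta(x')=\langle w(x',\cdot)-\Psi,\Psi'\rangle,\qquad \omega(x')=\|w(x',\cdot)-\Psi\|_{C^1(\R)} .
\]

\begin{lem}\label{harn}
We have $\inf\zeta=0$, $\omega\to0$ as $\zeta\to0$, and $\|w(x',\cdot)-\Psi\|\le C\zeta(x')$ in $\R^n$.
\end{lem}

\begin{proof}
Let $P$ and $Q$ be the sum and the difference of the components of $\Psi$. We first check that
\begin{equation}\label{PQ}
c\min\{1,t\}\,Q'(t)\le P'(t)\le Q'(t)\qquad\text{for }t>0.
\end{equation}
This is trivial for $(\tau,0)$. For the wall, $|P'|<Q'$ because $U'>0>V'$. Hence $|Q'''|\le CQ'$, and $Q'$ satisfies Harnack's inequality. The monotonicity of $p$ proved above applies to $\Phi$, so $P'\ge0$ for $t>0$. For a large $k$ we then have $-P'''+k^2P'\ge2bPQQ'$ on $(0,\infty)$. The Green function of the half-line yields
\[
P'(t)\ge c\sinh(kt)\int_{t+1}^{t+2}e^{-ks}Q'(s)\,ds,
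\]
and \eqref{PQ} follows.

Let $(\hat p,\hat q)=(\epsilon_1\tilde p,-\tilde q)$ and $z=(p-\hat p,q-\hat q)$. By \eqref{refl}, $z_1,z_2\ge0$ in $\Sigma_0$. By parity,
\[
2\zeta=\int_0^\infty(z_1P'+z_2Q')\,dx_N\ge0 .
\]
Lemma \ref{top} now gives $\inf\zeta=0$. We have $\Delta z=Az$, where
\[
A_{11}=a(p^2+p\hat p+\hat p^2)-\tfrac b2(q^2+\hat q^2)-1,\qquad A_{12}=A_{21}=-\tfrac b2(p+\hat p)(q+\hat q),
\]
and $A_{22}$ is obtained from $A_{11}$ by exchanging $p$ and $q$. Let $A^0$ be this matrix for $w=\Psi$. Then $(P',Q')''=A^0(P',Q')$. We integrate by parts, and the boundary terms vanish by parity. This gives
\[
2\Delta\zeta=\int_0^\infty(A-A^0)z\cdot(P',Q')\,dx_N .
\]
Now $|A-A^0|\le C\omega$. Also $|A_{12}-A_{12}^0|\le C\omega\min\{1,x_N\}$, as both entries vanish at $x_N=0$. From \eqref{PQ} we conclude that
\[
|\Delta\zeta|\le C\omega\zeta\qquad\text{in }\R^n.
\]
Suppose that $\zeta(x_k')\to0$. By Harnack's inequality, every limit of the translates by $x_k'$ has $z_2\equiv0$, and so equals $\Psi$ by Lemma \ref{top}. Therefore $\omega(x_k'+\cdot)\to0$ locally uniformly. In particular, if $\zeta$ has a zero then $w=\Psi$, and we may assume $\zeta>0$. The functions $\zeta(x'_k+\cdot)/\zeta(x_k')$ tend in $C^1_{loc}$ to a positive entire harmonic function, that is, to $1$. Hence $\Delta(\zeta^2)=o(\zeta^2)$ as $\zeta\to0$.

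Let $m=\|w-\Psi\|^2$. By the equation and \eqref{gap}, there are $c,\zeta_0>0$ such that in $\{\zeta<\zeta_0\}$
\[
\tfrac12\Delta m\ge\langle w-\Psi,\Delta'w\rangle\ge\cQ_\Psi(w-\Psi)-C\omega m\ge cm-C\zeta^2,\qquad\Delta(\zeta^2)\le c\zeta^2 .
\]
For large $K$, the bounded function $y=m-K\zeta^2$ is negative on $\{\zeta\ge\zeta_0\}$ and satisfies $\Delta y\ge2cy$ elsewhere. So $y\le0$.
\end{proof}

\begin{lem}\label{mean}
The mean of $\|w(x',\cdot)-\Psi\|$ over $B_R'$ tends to $0$ as $R\to\infty$.
\end{lem}

\begin{proof}
We work in $\{\zeta<\zeta_1\}$, with $\zeta_1$ small, and put $\Psi_s=\Psi(\cdot+s)$. By Lemma \ref{harn} and the implicit function theorem, there is a smooth $s=s(x')$ such that
\[
\phi:=w-\Psi_s\perp\Psi_s',\qquad s=\zeta/\|\Psi'\|^2+O(\zeta^2),\qquad\|\phi\|\le C\zeta ,
\]
and $\phi$ is uniformly small. The equation reads $\Delta'w=-\pa_N^2\phi+DW(\Psi_s+\phi)-DW(\Psi_s)$. Since $\Psi_s'$ solves the linearized equation, and by \eqref{gap},
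\[
|\langle\Delta'w,\Psi_s'\rangle|\le C\|\phi\|^2,\qquad\langle\Delta'w,\phi\rangle\ge c\|\phi\|^2.
\]
Differentiating the orthogonality relation gives $\gamma\,\pa_is=\langle\pa_iw,\Psi_s'\rangle$ for $i\le n$, where $\gamma=\|\Psi'\|^2-\langle\phi,\Psi_s''\rangle$. Also $\frac12\pa_i\|\phi\|^2=\langle\phi,\pa_iw\rangle$. Differentiating both identities again,
\[
|\Delta s|\le C\big(\|\phi\|^2+\|\nabla'w\|^2\big),\qquad\tfrac12\Delta\|\phi\|^2\ge c\|\phi\|^2+\|\nabla'w\|^2-\gamma|\nabla s|^2.
\]
For a large fixed $K$, the function $F=s-K\|\phi\|^2$ therefore satisfies
\[
\Delta F\le-\|\nabla'w\|^2+CK|\nabla s|^2,\qquad|\nabla s|^2\le2|\nabla F|^2+8K^2\|\phi\|^2\|\nabla'w\|^2.
\]
After decreasing $\zeta_1$, we have $\Delta F\le L|\nabla F|^2$ and $c_1\zeta\le F\le C\zeta$, for some $L,c_1>0$. The function
\[
G=1-\exp\big(-L\min\{F,c_1\zeta_1/2\}\big)
\]
is superharmonic, and it is constant where $\zeta\ge\zeta_1/2$. Extended by that constant, it is superharmonic on $\R^n$ and comparable to $\zeta$.

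For each $y\in\R^n$, the mean of $G$ over $B'_R\subset B'_{R+|y|}(y)$ is at most $(1+|y|/R)^nG(y)$. Since $\inf G=0$, these means tend to $0$. Lemma \ref{harn} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
The same argument applies from below. It gives a profile $\Psi^-$, for which $pq$ vanishes only at $h_-$, such that the means of $\|w(x',\cdot)-\Psi^-\|$ also tend to $0$. By the triangle inequality $\Psi^-=\Psi$, and so $h_-=0$. The non-empty set $\{pq=0\}$ thus lies in $\{x_N=0\}$, and Lemma \ref{top} applies to $w$ itself.
\end{proof}

\section{The case $\Lambda\in(1,3)$}\label{S6}

Now $b<0$ and $\mu<\sqrt2$. We first construct the solution on the line, and then let it oscillate in a second variable. For $\ell>0$, let $j(\ell)$ be the minimum of
\[
\int_0^\infty\en(w)=\int_0^\infty\tfrac14(p'^2+q'^2)+\tfrac18\big((1-p^2)^2+(1-q^2)^2+b(p^2-q^2)^2\big)
\]
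among $p,q\in1+H^1(0,\infty)$ with $p,q\ge0$ and $q(0)=p(\ell)=0$. On this class the energy controls $\|w-w_+\|^2_{H^1}$, and it is strictly convex as a function of $(p^2,q^2)$. So there is a unique minimizer $w_\ell$.

Taking absolute values of $p$ and $q$ preserves the energy, so the sign constraints do not affect the Euler--Lagrange equations. Thus $q_\ell$ solves its equation in \eqref{pq} on $(0,\infty)$, $p_\ell$ solves its equation away from $\ell$, and $p_\ell'(0)=0$. Rescaling shows that $j$ is continuous. Uniqueness and convergence of the energies then show that $\ell\mapsto w_\ell$ is continuous in $H^1$.

The Hamiltonian $\frac12|w_\ell'|^2-W(w_\ell)$ vanishes on $(\ell,\infty)$. On $(0,\ell)$ it therefore equals the constant
\begin{equation}\label{H}
H(\ell)=\tfrac14\big(p_\ell'(\ell^-)^2-p_\ell'(\ell^+)^2\big).
\end{equation}
Being the mean of the Hamiltonian over $(0,\ell)$, $H$ is continuous. Stretching $(0,\ell)$ to $(0,\tilde\ell)$ and translating the rest gives $j(\tilde\ell)\le j(\ell)-H(\ell)(\tilde\ell-\ell)+O(|\tilde\ell-\ell|^2)$. Exchanging $\ell$ and $\tilde\ell$, we find $j'=-H$.

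\begin{lem}\label{sign}
We have $H(\ell)<0$ for $\ell<\pi/2$, and $H(\ell)>0$ for large $\ell$.
\end{lem}

\begin{proof}
The equation gives $\int_0^\ell p_\ell'^2\le\int_0^\ell p_\ell^2$. For $\ell<\pi/2$, Poincar\'e's inequality forces $p_\ell=0$ on $(0,\ell)$. Since $p_\ell'(\ell^+)\ne0$, the first claim follows from \eqref{H}.

Now let $\ell\to\infty$ along a sequence. Fix $\mu<\mu_1<\mu_2<\sqrt2$ and a small $\eps>0$. Since $j(\ell)\le C$, each of the intervals $[0,T]$ and $[\ell-T,\ell]$ contains a point where $|w_\ell-w_+|^2\le C/T$. By comparison with the constant $w_+$, the energy between these two points is at most $C/T$. So for some $T=T(\eps)$,
\[
|w_\ell-w_+|\le\eps\qquad\text{on }I=[T,\ell-T].
\]
The maps $w_\ell(t)$ and $w_\ell(\ell-t)$ converge locally on $[0,\infty)$ to solutions which tend to $w_+$ at infinity. For the first limit $q(0)=p'(0)=0$, so $p>0$ on $[0,\infty)$. Equation \eqref{ratio} and the strong maximum principle give $q<p$, that is, $v>0$. For the second limit $p(0)=0$. Here $q>0$, because $q$ extends to a non-negative solution of a linear equation on $\R$. The same argument, applied to $p/q$, gives $v<0$.

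Hence $v_\ell$ has a zero $t_0\in I$, with $d=\dist(t_0,\pa I)\to\infty$, and $|v_\ell|\ge c(\eps)>0$ on $\pa I$. Let $\eta=|v_\ell'(t_0)|$. On $I$ we have $|v_\ell''|\le\mu_1^2|v_\ell|$. Therefore
\[
|v_\ell(t)|\le\frac{\eta}{\mu_1}\sinh(\mu_1|t-t_0|),\qquad\text{and so}\qquad\eta\ge c(\eps)\mu_1e^{-\mu_1d}.
\]
The function $y=1-u_\ell$ solves $y''=u_\ell(1+u_\ell)y-\Lambda u_\ell v_\ell^2$. Thus $|y|''\ge\mu_2^2|y|-C\eps\eta\cosh(\mu_1(t-t_0))$ weakly on $I$. By comparison on $[t_0-d,t_0+d]$,
\[
|y(t_0)|\le C\eps\eta+\frac{\eps}{\cosh(\mu_2d)}=(C\eps+o(1))\eta,
\]
with $C$ independent of $\eps$. If $\eps$ was chosen small, then $H(\ell)\ge\frac12\eta^2-2y(t_0)^2>0$ for large $\ell$.
\end{proof}

By the lemma, $j$ attains its maximum on $(0,\infty)$, and has a largest maximum point $L$. Define $\Gamma_\ell$ on $\R$ by changing the sign of $p_\ell$ on $(0,\ell)$, and then extending $p$ evenly and $q$ oddly. We have $\cE(\Gamma_\ell)=2j(\ell)$.

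Since $H(L)=0$, \eqref{H} shows that $\Gamma:=\Gamma_L$ is of class $C^1$. So $\Gamma$ solves \eqref{P} on $\R$ and satisfies \eqref{h}. Its component $p$ vanishes exactly at $\pm L$, its component $q$ vanishes exactly at $0$, and these zeros are simple. In particular $u(0)=v(0)=p(0)/2<0$. This proves the first assertion of Theorem \ref{T4}.

From now on, all perturbations $\phi=(\phi_1,\phi_2)$ of $\Gamma$ have $\xi=\phi_1+\phi_2$ even and $\eta=\phi_1-\phi_2$ odd. Let $\mathcal L=-\frac{d^2}{dt^2}+D^2W(\Gamma)$ on this class.

\begin{lem}\label{saddle}
The operator $\mathcal L$ has a simple eigenvalue $\lambda_1\le0$, with normalized eigenfunction $\chi$, and the rest of its spectrum lies in $[c,\infty)$ for some $c>0$. For small $A\in\R$, the functional $\phi\mapsto\cE(\Gamma+A\chi+\phi)$, restricted to $\phi\perp\chi$, is uniformly convex near $0$ in $H^1$. Its local minimizer $\phi_A$ and its minimum value $k(A)$ are analytic in $A$, and $Ak'(A)<0$ for small $A\ne0$.
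\end{lem}

\begin{proof}
The essential spectrum is $[\mu^2,\infty)$. If $\phi\ne0$ and $\xi(L)=0$, integration by parts gives
\[
2\cQ_\Gamma(\phi)=\int_\R p^2\big|(\xi/p)'\big|^2+q^2\big|(\eta/q)'\big|^2+2\big(ap^2\xi^2-2bpq\,\xi\eta+aq^2\eta^2\big)>0.
\]
So there is at most one non-positive eigenvalue, counted with multiplicity, and its eigenfunction has $\xi(L)\ne0$. There is at least one, because the curves $\Gamma_\ell$ show that $\Gamma$ is not a strict local minimizer. The convexity follows. The analyticity follows from the implicit function theorem, as $W$ is a polynomial.

If $\lambda_1<0$, then $k'(0)=0$ and $k''(0)=\lambda_1$, and we are done. Suppose that $\lambda_1=0$. For $\ell$ near $L$, write $\Gamma_\ell=\Gamma+A_\ell\chi+\psi_\ell$ with $\psi_\ell\perp\chi$. From $\cE(\Gamma_\ell)\le\cE(\Gamma)$ we get $\|\psi_\ell\|_{H^1}=o(|A_\ell|)$. The component $p$ of $\Gamma_\ell$, evaluated at $L$, has the sign of $L-\ell$. So $A_\ell$ takes both signs as $\ell\to L$. Moreover $k(A_\ell)\le2j(\ell)\le k(0)$, and the last inequality is strict for $\ell>L$. The first non-zero term in the Taylor series of $k-k(0)$ is therefore of even order, with a negative coefficient.
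\end{proof}

\begin{proof}[Conclusion of the proof of Theorem \ref{T4}]
We look for $w=\Gamma(x_N)+\phi(x_1,x_N)$, and denote $\pa_1$ by a dot. Then \eqref{P} becomes
\[
\ddot\phi=\cE'(\Gamma+\phi)=\mathcal L\phi+\mathcal N(\phi),
\]
where $\cE'$ is the $L^2$ gradient. We view this as a first-order system for $(\phi,\dot\phi)$ in $H^1\times L^2$, with domain $H^2\times H^1$. It is reversible under $\dot\phi\mapsto-\dot\phi$. The nonlinearity is a smooth map of the domain into itself, of at least quadratic order at $0$.

By Lemma \ref{saddle} and the spectral theorem, the spectrum of the linear part on the imaginary axis consists of $\pm\sqrt{\lambda_1}$, with total multiplicity two. The rest is bounded away from that axis, and the resolvent at $i\omega$ is $O(1/|\omega|)$ for large real $\omega$. These are the hypotheses of the center manifold theorem for reversible systems in Hilbert spaces \cite[Chapter 2]{HI}. It provides a locally invariant $C^3$ surface
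\[
\phi=A\chi+\Theta_1(A,B),\qquad\dot\phi=B\chi+\Theta_2(A,B),\qquad\Theta_i\perp\chi .
\]
Here $\Theta_i$ and $D\Theta_i$ vanish at the origin, $\Theta_1$ is even in $B$, and $\Theta_2$ is odd in $B$. The flow on the surface is
\[
\dot A=B,\qquad \dot B=g(A,B):=\langle\cE'(\Gamma+\phi),\chi\rangle .
\]
At $B=0$, the part of $\cE'(\Gamma+\phi)$ orthogonal to $\chi$ equals $g\,\pa_B\Theta_2=O(|Ag|)$, by invariance. Uniform convexity gives $\|\Theta_1(A,0)-\phi_A\|_{H^1}=O(|Ag|)$. Hence $k'(A)=g(A,0)(1+O(A))$, and so $Ag(A,0)<0$ for small $A\ne0$. In particular, the origin is an isolated equilibrium.

The first integral $\mathcal H=\frac12\|\dot\phi\|^2-\cE(\Gamma+\phi)$ is even in $B$, and $\pa_B^2\mathcal H(0,0)=1$. Differentiating $B\,\pa_A\mathcal H+g\,\pa_B\mathcal H=0$ in $B$, we get
\[
\pa_A\mathcal H(A,0)=-g(A,0)\,\pa_B^2\mathcal H(A,0).
\]
Thus $\mathcal H$ has a strict local minimum at the origin. The nearby level sets are compact and contain no equilibria, so they contain periodic orbits by the Poincar\'e--Bendixson theorem.

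Each such orbit gives a solution of \eqref{P} which is periodic and non-constant in $x_1$. The functions $\phi(x_1,\cdot)$ form a compact subset of $H^1(\R)$, so \eqref{h} holds. A $1$-dimensional map satisfying \eqref{h} can depend only on $x_N$. These solutions are therefore not $1$-dimensional.
\end{proof}

\end{document}
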